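\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{variant}{Theorem 1$^\#$}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\e{\varepsilon}
\def\one{\mathbbm{1}}
\def\Ai{\operatorname{Ai}}

\begin{document}

\title{A Short Proof of the Edge Limit Theorem\\ for Stochastically Decaying Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the longest rows of a Plancherel random partition from which boxes are removed one at a time. We give a short, self-contained proof that these rows, suitably rescaled, converge to the Airy$_2$ line ensemble.

The Poissonized form of the result is due to Borodin and Olshanski \cite{BO}. The form below is the main theorem of Jeong and Sodin \cite{JS}, who proved it by the method of moments. Our proof is determinantal. Its main point is that the correlation kernel can be found from the convergence of orthogonal projections onto an increasing sequence of subspaces. This takes the place of the Fock space computation, or the inversion of a large matrix, in the earlier determinantal proofs.

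\subsection{Partitions, their decay, and the limiting process}

\subsubsection{Plancherel decay}

For a partition $\nu=(\nu_1\ge\nu_2\ge\cdots)$, let $|\nu|$ be the number of boxes and $l(\nu)$ the number of non-zero rows. We write $\kappa\le\nu$ for inclusion of Young diagrams. Let $\dim(\nu/\kappa)$ be the number of ways to get from $\kappa$ to $\nu$ by adding one box at a time, and let $\dim\nu=\dim(\nu/\varnothing)$.

The decay process starts from a partition $\Lambda^n(0)$ of $n$ with the Plancherel distribution $(\dim\nu)^2/n!$. At each step it moves from $\nu$ to $\nu-\square$, where $\square$ is a corner, with probability $\dim(\nu-\square)/\dim\nu$. These probabilities telescope. Hence $\lambda(m)=\Lambda^n(n-m)$ satisfies
\begin{equation}\label{eq:growth}
\P\{\lambda(0)=\nu^0,\dots,\lambda(m)=\nu^m\}=\frac{\dim\nu^m}{m!}
\end{equation}
for every chain $\nu^0\le\dots\le\nu^m$ with $|\nu^i|=i$. The laws \eqref{eq:growth} are consistent in $m$ and define a single increasing process $(\lambda(m))_{m\ge0}$, the Plancherel growth process. As in \cite{JS}, this extends $\Lambda^n(t)=\lambda(n-t)$ to all integers $t\le n$.

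\subsubsection{The Airy$_2$ line ensemble}

The Airy$_2$ line ensemble \cite{PS,Jo03,CH} is a random sequence of functions $x_1(\tau)>x_2(\tau)>\cdots$ on $\R$, with finite-dimensional marginals specified as follows. For distinct $\tau_1,\dots,\tau_k$, the points $(p,x_j(\tau_p))$ form a point process on $\{1,\dots,k\}\times\R$ with correlation functions $\det[A(\tau_{p_i},u_i;\tau_{p_j},u_j)]$, where
\begin{equation}\label{eq:airykernel}
A(\tau,u;\tau',v)=\int_\R\big(\one_{\sigma>0}-\one_{\tau<\tau'}\big)\,
e^{-(\tau-\tau')\sigma}\Ai(u+\sigma)\Ai(v+\sigma)\,d\sigma
\end{equation}
is the extended Airy kernel. About the Airy function we need only its integral representation: for any $\delta>0$,
\begin{equation}\label{eq:airy}
\Ai(u)=\frac1{2\pi}\int_\R e^{w^3/3-uw}\,d\xi~,\qquad w=\delta+i\xi~.
\end{equation}

\subsection{The main statement}

Throughout, $\e=n^{-1/6}$. When $m=n-2\tau n^{5/6}$ is a non-negative integer, set
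\begin{equation}\label{eq:scaling}
x_j^n(\tau)=\e\big(\lambda(m)_j-2\sqrt m\big)~.
\end{equation}
Interpolate linearly between these values of $\tau$, and continue by a constant for $\tau>n^{1/6}/2$.

\begin{theorem}\label{thm:main}
As $n\to\infty$, the finite-dimensional marginals of $(x_j^n(\tau))_{j\ge1,\,\tau\in\R}$ converge to those of the Airy$_2$ line ensemble.
\end{theorem}

The case $\tau=0$ is the Baik--Deift--Johansson conjecture, proved in \cite{BOO,Jo01,Ok00}. It is not used in the proof.

We also obtain the variants stated in \cite{JS}. The $j$-th Frobenius coordinate of $\nu$ is $\nu_j-j$, provided $\nu_j\ge j$. The two $j$-th Kerov coordinates are the $j$-th largest contents (column index minus row index) among the removable boxes and among the addable boxes. A coordinate that does not exist may be set to zero.

\begin{variant}
Theorem~\ref{thm:main} remains true if $\lambda(m)_j$ in \eqref{eq:scaling} is replaced with the $j$-th Frobenius coordinate, or with either of the $j$-th Kerov coordinates, of $\lambda(m)$ or of its conjugate.
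\end{variant}

\subsubsection{Strategy of the proof}

Running $\lambda$ with a Poisson clock does not affect the limit, since $\lambda$ is increasing. The weights of the Poissonized process are products of minors of exponentials of the shift $S$ on $\ell^2(\Z)$. If we condition on having at most $N$ rows, the correlation functions are expressed through the orthogonal projection onto
\[ e^{rS}\operatorname{span}(e_{-1},\dots,e_{-N})~. \]
We never compute this projection. As $N\to\infty$, the subspaces increase to $e^{rS}H$, where $H=\ell^2(\Z_{<0})$. Since $H$ is invariant under $S^*$,
\[ e^{rS}H=e^{r(S-S^*)}H~. \]
The operator $e^{r(S-S^*)}$ is \emph{unitary}, so the limiting projection is explicit. The matrix entries of this operator are Bessel functions, and a single Gaussian bound on a circle gives all the asymptotics that we need.

\subsubsection{Plan of the paper}

Section~\ref{s:earlier} describes the earlier proofs and what we take from them. In Section~\ref{s:poisson} both theorems are reduced to a Poissonized statement, Proposition~\ref{prop}. The correlation functions are computed in Section~\ref{s:proj}, and the proposition is proved in Section~\ref{s:edge}.

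\section{Earlier approaches}\label{s:earlier}

The proof in \cite{JS} develops a method of Okounkov \cite{Ok00}. It expands traces of polynomials in the Jucys--Murphy elements into diagrams, and compares the result with a similar expansion for random matrices.

The closest work to ours is \cite{BO}. The kernel of Lemma~\ref{l:kernel} below is a special case of \cite[Theorem~3.3]{BO}, and its edge limit is given in \cite[Theorem~4.4]{BO}; see also \cite{PS}. In \cite{BO} the kernel is obtained by degeneration from the $z$-measures. It also follows from the Okounkov--Reshetikhin formula for Schur processes \cite{OR}, originally proved in the fermionic Fock space. Other derivations of that formula start from the Eynard--Mehta theorem \cite{EM}, and their main task is to invert an $N\times N$ matrix. Johansson \cite{Jo03} does this asymptotically, by Wiener--Hopf factorization of a Toeplitz symbol. Borodin and Rains \cite{BR} do it in formal series of symmetric functions.

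We keep the outline of these proofs: Poissonize, find the kernel, pass to the limit. Step~2 in the proof of Lemma~\ref{l:kernel} is a finite-rank form of the Eynard--Mehta computation, in the manner of Tracy and Widom \cite{TW}. De-Poissonization by monotonicity goes back to Johansson \cite{Jo98,Jo01}. Integration over circles, in place of steepest descent contours, is also a known device; cf.\ \cite{BB}.

The simplification lies in choosing the parameters so that the matrix to be inverted is a Gram matrix, and then avoiding the inversion (Step~3). Determinantal measures attached to subspaces are treated in general by Lyons \cite{Ly}, and Lazag \cite{La} interprets the known one-time kernel as a projection onto a shift-invariant subspace. We have not seen this description used to derive the kernel. None of the results quoted in this section is assumed below.

\section{Poissonization and the proof of the main theorem}\label{s:poisson}

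Let $\N$ be a Poisson process of rate one, independent of $\lambda$. For $0=\theta_0<\theta_1<\dots<\theta_k$, put
\[ \mu^p=\lambda(\N(\theta_p))~,\qquad \rho_p=\sqrt{\theta_p}~,\qquad 1\le p\le k~. \]

\begin{proposition}\label{prop}
Fix $\tau_1>\dots>\tau_k$, and let $\theta_p=n-2\tau_pn^{5/6}+o(n^{5/6})$. Then any finite family of the variables
\[ y^n_{j,p}=\e\,(\mu^p_j-j-2\rho_p) \]
converges jointly in distribution to the corresponding family of the $x_j(\tau_p)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\tau_1>\dots>\tau_k$ and $J\ge1$. Let $m_p=n-2\tau_pn^{5/6}$ and $\theta_p^\pm=m_p\pm n^{3/5}$, and let $y^\pm_{j,p}$ be the variables of Proposition~\ref{prop} for these two choices of parameters. By Chebyshev's inequality, with probability $1-O(n^{-1/5})$,
\[ \N(\theta_p^-)\le\lfloor m_p\rfloor\le\lceil m_p\rceil\le\N(\theta_p^+)\qquad\text{for all }p~. \]
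The rows of $\lambda(m)$ are non-decreasing in $m$, and $\sqrt m$ varies by $O(n^{1/10})$ on $[\theta_p^-,\theta_p^+]$. Hence on this event
\[ y^-_{j,p}-Cn^{-1/15}\le x_j^n(\tau_p)\le y^+_{j,p}+Cn^{-1/15}~,\qquad j\le J~,\quad p\le k~. \]
Both outer vectors converge in distribution to $(x_j(\tau_p))_{j\le J,\,p\le k}$. The joint distribution function of the middle vector lies between theirs, up to $o(1)$, so it has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem 1$^\#$]
Fix $j$ and $\tau$, and let $m$ be either of the integers adjacent to $n-2\tau n^{5/6}$. The limiting points $x_i(\tau)$ are distinct, and a row changes by at most one in each step. So Theorem~\ref{thm:main} shows that $\lambda(m)_1>\dots>\lambda(m)_{j+1}\ge j$ with probability tending to one. On this event each of the three coordinates equals $\lambda(m)_j-j$ or $\lambda(m)_j-j+1$, and the shift disappears after rescaling. Finally, \eqref{eq:growth} is invariant under conjugation.
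\end{proof}

\section{Shifts and projections}\label{s:proj}

In this section $\theta_1<\dots<\theta_k$ are fixed.

\subsection{Minors}

Let $(e_x)_{x\in\Z}$ be the standard basis of $\ell^2(\Z)$, and let $Se_x=e_{x+1}$, so that $S^*=S^{-1}$. Write $T(x,y)=e_x^*Te_y$ for the entries of a bounded operator $T$. The map $\nu\mapsto(\nu_j-j)_{j\le N}$ identifies the partitions with at most $N$ rows with the $N$-element subsets of $\{-N,-N+1,\dots\}$. For two such partitions, put
\[ T[\nu,\kappa]=\det\big[T(\nu_i-i,\kappa_j-j)\big]_{i,j=1}^N~. \]
The next lemma is Aitken's classical formula \cite{Ait}.

\begin{lemma}\label{l:aitken}
If $\kappa\le\nu$ and $d=|\nu|-|\kappa|$, then $e^{aS}[\nu,\kappa]=a^d\dim(\nu/\kappa)/d!$. If $\kappa\not\le\nu$, then $e^{aS}[\nu,\kappa]=0$.
\end{lemma}

\begin{proof}
We have $\partial_ae^{aS}(x,y)=e^{aS}(x-1,y)$, so differentiating the $i$-th row of the determinant lowers $\nu_i$ by one. Unless this removes a corner, it produces two equal rows or, when $i=N$ and $\nu_N=0$, a zero row. Thus
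\[ \partial_a\,e^{aS}[\nu,\kappa]=\sum_{\square}e^{aS}[\nu-\square,\kappa]~, \]
where the sum is over the corners of $\nu$. The claimed expression satisfies the same equation, and both equal $\one_{\nu=\kappa}$ at $a=0$. Induction on $|\nu|$ completes the proof.
\end{proof}

\subsection{Correlation functions}

Define the Bessel functions by $e^{\rho(z-1/z)}=\sum_{m\in\Z}J_m(2\rho)z^m$, and consider the random set
\[ Z=\{(p,\mu^p_j-j)\,:\,1\le p\le k,\ j\ge1\}~. \]

\begin{lemma}\label{l:kernel}
For distinct points $z_1,\dots,z_\ell$ of $\{1,\dots,k\}\times\Z$, we have $\P\{z_1,\dots,z_\ell\in Z\}=\det[K(z_i;z_j)]_{i,j=1}^\ell$, where
\begin{equation}\label{eq:K}
K(p,x;q,y)=\sum_{s\in\Z}\big(\one_{s>0}-\one_{p>q}\big)
\Big(\frac{\rho_p}{\rho_q}\Big)^{s}J_{x+s}(2\rho_p)\,J_{y+s}(2\rho_q)~.
\end{equation}
\end{lemma}

\begin{proof}
Set $r=\rho_k$ and $a_p=\theta_p/r$, so that $a_0=0$ and $a_k=r$. Number the points $z_i=(p_i,x_i)$ so that $p_1\ge\dots\ge p_\ell$. Take $N$ so large that all $x_i\ge-N$, and let $\Omega_N=\{l(\mu^k)\le N\}$.

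\medskip\noindent\emph{Step 1: the Cauchy--Binet formula.}
Let $\varnothing=\nu^0\le\nu^1\le\dots\le\nu^k$ have at most $N$ rows, and let $d_p=|\nu^p|-|\nu^{p-1}|$. By \eqref{eq:growth} and Lemma~\ref{l:aitken},
\[\begin{split}
\P\{\mu^1=\nu^1,\dots,\mu^k=\nu^k\}
&=e^{-\theta_k}\,\frac{\dim\nu^k}{|\nu^k|!}\prod_{p=1}^k\frac{(\theta_p-\theta_{p-1})^{d_p}}{d_p!}\dim(\nu^p/\nu^{p-1})\\
&=e^{-\theta_k}\,e^{rS^*}[\varnothing,\nu^k]\prod_{p=1}^ke^{(a_p-a_{p-1})S}[\nu^p,\nu^{p-1}]~.
\end{split}\]
The first and last expressions both vanish if the $\nu^p$ are not nested.

For real $c_1,\dots,c_\ell$, introduce the diagonal operators $D_p=\prod_{i:\,p_i=p}(I+c_ie_{x_i}e_{x_i}^*)$. Multiply the identity above by $\prod_pD_p[\nu^p,\nu^p]$ and sum over $\nu^1,\dots,\nu^k$. The operators $e^{aS}$ and $D_p$ preserve $\ell^2(\{-N,-N+1,\dots\})$, so the Cauchy--Binet formula on this half-line gives
\[\begin{split}
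\E\,\one_{\Omega_N}\prod_{i=1}^\ell(1+c_i\one_{z_i\in Z})
&=e^{-\theta_k}\big(e^{rS^*}D_k\,e^{(a_k-a_{k-1})S}D_{k-1}\cdots D_1\,e^{a_1S}\big)[\varnothing,\varnothing]\\
&=e^{-\theta_k}\det(B^*RB)~.
\end{split}\]
Here $B:\R^N\to\ell^2(\Z)$ has columns $e^{rS}e_{-1},\dots,e^{rS}e_{-N}$, and $R$ is the product of the operators $e^{(r-a_p)S}D_p\,e^{-(r-a_p)S}$ in order of decreasing $p$. That is,
\[ R=(I+c_1u_1v_1^*)\cdots(I+c_\ell u_\ell v_\ell^*)~,\qquad
u_i=e^{(r-a_{p_i})S}e_{x_i}~,\quad v_i^*=e_{x_i}^*e^{-(r-a_{p_i})S}~. \]
Taking all $c_i=0$, we get $\P(\Omega_N)=e^{-\theta_k}\det(B^*B)$.

\medskip\noindent\emph{Step 2: reduction to size $\ell$.}
Let $U$ have columns $u_i$, let $V$ have rows $c_iv_i^*$, and let $L$ be the strictly upper triangular $\ell\times\ell$ matrix with entries $\one_{i<j}\,c_iv_i^*u_j$. Expanding the product $R$ gives
\[ R=I+U(I+L+L^2+\cdots)V=I+U(I-L)^{-1}V~. \]
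The operator $\Pi_N=B(B^*B)^{-1}B^*$ is the orthogonal projection onto the range of $B$. Using $\det(I+XY)=\det(I+YX)$ and $\det(I-L)=1$, we obtain
\[\begin{split}
\E\Big[\prod_{i=1}^\ell(1+c_i\one_{z_i\in Z})\,\Big|\,\Omega_N\Big]
&=\det\big(I+(B^*B)^{-1}B^*U(I-L)^{-1}VB\big)\\
&=\det\big(I+(I-L)^{-1}V\Pi_NU\big)=\det\big(I-L+V\Pi_NU\big)~.
\end{split}\]
If $i\ne j$ and $p_i=p_j$, then $v_i^*u_j=0$. Hence $\one_{i<j}$ in the definition of $L$ may be replaced with $\one_{p_i>p_j}$. Comparing the coefficients of $c_1\cdots c_\ell$ yields
\begin{equation}\label{eq:finiteN}
\P\{z_1,\dots,z_\ell\in Z\mid\Omega_N\}=\det\big[v_i^*(\Pi_N-\one_{p_i>p_j}I)u_j\big]_{i,j=1}^\ell~.
\end{equation}

\medskip\noindent\emph{Step 3: the limit $N\to\infty$.}
Let $H=\ell^2(\Z_{<0})$, and let $Q$ be the orthogonal projection onto $H$. The ranges of the $\Pi_N$ increase, and their union is dense in the closed subspace $e^{rS}H$. Therefore $\Pi_N$ converges strongly to the orthogonal projection $\Pi$ onto $e^{rS}H$.

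Both $e^{rS^*}$ and $e^{-rS^*}$ map $H$ into itself, so $e^{-rS^*}H=H$. Thus $e^{rS}H=WH$, where $W=e^{r(S-S^*)}$. As $W$ is unitary,
\[ \Pi=WQW^{-1}~. \]
Since $\P(\Omega_N)\to1$, formula \eqref{eq:finiteN} becomes
\[ \P\{z_1,\dots,z_\ell\in Z\}
=\det\Big[\big(F_{p_i}(Q-\one_{p_i>p_j}I)F_{p_j}^{-1}\big)(x_i,x_j)\Big]_{i,j=1}^\ell~,
\qquad F_p=e^{a_pS-rS^*}~. \]
With $\gamma_p=\rho_p/r$ we have $F_p=\exp\{\rho_p(\gamma_pS-(\gamma_pS)^{-1})\}$, whence
\[ F_p(x,-s)=\gamma_p^{x+s}J_{x+s}(2\rho_p)~,\qquad
F_q^{-1}(-s,y)=\gamma_q^{-y-s}J_{y+s}(2\rho_q)~. \]
So the $(x,y)$ entry of $F_p(Q-\one_{p>q}I)F_q^{-1}$ is $\gamma_p^x\gamma_q^{-y}K(p,x;q,y)$. The factors $\gamma_p^x\gamma_q^{-y}$ cancel in the determinant.
\end{proof}

\section{The limit at the edge}\label{s:edge}

We now work under the assumptions of Proposition~\ref{prop}, with $n$ large. Then
\begin{equation}\label{eq:rho}
\e^3\rho_p\to1~,\qquad \log(\rho_p/\rho_q)=-\e\,(\tau_p-\tau_q+o(1))~.
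\end{equation}
Fix $\delta>0$ such that $4\delta\le\tau_p-\tau_{p+1}$ for all $p<k$. The constants $C,c>0$ below do not depend on $n$ or on the space variables.

\begin{lemma}\label{l:bessel}
For $m\in\Z$, put $u=\e(m-2\rho_p)$. Uniformly in $m$,
\[ \e^{-1}J_m(2\rho_p)=\Ai(u)+o(1)\,e^{-\delta u}~,\qquad |\e^{-1}J_m(2\rho_p)|\le Ce^{-\delta u}~. \]
\end{lemma}

\begin{proof}
Cauchy's formula on the circle $z=e^{\e w}$, where $w=\delta+i\xi$ and $|\xi|\le\pi/\e$, reads
\[ \e^{-1}J_m(2\rho_p)=\frac1{2\pi}\int_\R h_n(\xi)\,e^{-uw}\,d\xi~,\qquad
h_n(\xi)=\one_{|\xi|\le\pi/\e}\;e^{2\rho_p(\sinh\e w-\e w)}~. \]
By \eqref{eq:rho}, $h_n(\xi)\to e^{w^3/3}$ pointwise. Since $1-\cos\phi\ge2\phi^2/\pi^2$ for $|\phi|\le\pi$, on the support of $h_n$ we have
\[ \log|h_n(\xi)|=2\rho_p(\sinh\e\delta-\e\delta)-2\rho_p\sinh(\e\delta)\,(1-\cos\e\xi)\le C-c\,\xi^2~. \]
Thus the convergence holds in $L^1(\R)$. As $|e^{-uw}|=e^{-\delta u}$, both claims follow from \eqref{eq:airy}.
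\end{proof}

For real $u,v$, set
\[ [u]_p=\lceil2\rho_p+u/\e\rceil~,\qquad K_n(p,u;q,v)=\e^{-1}K(p,[u]_p;q,[v]_q)~. \]

\begin{lemma}\label{l:conv}
We have $K_n(p,u;q,v)\to A(\tau_p,u;\tau_q,v)$ and $|K_n(p,u;q,v)|\le Ce^{-\delta(u+v)}$.
\end{lemma}

\begin{proof}
Writing $s=\lceil\sigma/\e\rceil$, we turn the sum \eqref{eq:K} into an integral:
\[ K_n(p,u;q,v)=\int_\R\big(\one_{\sigma>0}-\one_{p>q}\big)\Big(\frac{\rho_p}{\rho_q}\Big)^{s}\,
\frac{J_{[u]_p+s}(2\rho_p)}{\e}\,\frac{J_{[v]_q+s}(2\rho_q)}{\e}\,d\sigma~. \]
Note that $p>q$ means $\tau_p<\tau_q$. By \eqref{eq:rho} and Lemma~\ref{l:bessel}, the integrand converges pointwise to that of \eqref{eq:airykernel}, and the product of the last two factors is at most $Ce^{-\delta(u+v+2\sigma)}$ in absolute value.

If $p\le q$, only $\sigma>0$ contributes, and there $(\rho_p/\rho_q)^s\le1$. If $p>q$, only $\sigma\le0$ contributes, and there $(\rho_p/\rho_q)^s\le Ce^{3\delta\sigma}$ by \eqref{eq:rho} and the choice of $\delta$. In both cases the integrand is dominated by $Ce^{-\delta(u+v)}e^{-\delta|\sigma|}$, and the lemma follows.
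\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

Let $\mathfrak X=\{1,\dots,k\}\times\R$. Take finitely many half-lines $I_\alpha\subset\mathfrak X$, each of the form $\{p\}\times(b,\infty)$. Let $M^n_\alpha$ be the number of points $(p,y^n_{j,p})$ in $I_\alpha$, and let $M_\alpha$ be the number of points $(p,x_j(\tau_p))$ in $I_\alpha$. The event $y^n_{j,p}\le b$ says that $\{p\}\times(b,\infty)$ contains fewer than $j$ points, and the same holds for $x_j(\tau_p)\le b$. It therefore suffices to show that $(M_\alpha^n)_\alpha\to(M_\alpha)_\alpha$ in distribution.

For $\zeta_\alpha\in(0,1]$, put
\[ g(z)=\prod_{\alpha:\,z\in I_\alpha}\zeta_\alpha-1~,\qquad g_n(p,u)=g\big(p,\e([u]_p-2\rho_p)\big)~. \]
Then $|g_n|\le1$ and $g_n\to g$ almost everywhere, and all these functions vanish for $u\le b_0$, with some fixed $b_0$. Expanding the product and using Lemma~\ref{l:kernel}, we get
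\begin{equation}\label{eq:series}
\begin{split}
\E\prod_\alpha\zeta_\alpha^{M^n_\alpha}&=\E\prod_{j,p}\big(1+g(p,y^n_{j,p})\big)\\
&=1+\sum_{\ell\ge1}\frac1{\ell!}\int_{\mathfrak X^\ell}\det\big[K_n(z_i;z_j)\big]_{i,j=1}^\ell\prod_{i=1}^\ell g_n(z_i)\,dz_i~.
\end{split}
\end{equation}
Tuples with a repeated lattice point contribute nothing, since the determinant then vanishes.

By Lemma~\ref{l:conv} and Hadamard's inequality, the integrand at $z_i=(p_i,u_i)$ is at most
\[ \ell^{\ell/2}C^\ell\prod_{i=1}^\ell e^{-2\delta u_i}\one_{u_i>b_0} \]
in absolute value, and $\sum_\ell\ell^{\ell/2}C^\ell/\ell!<\infty$ for every $C$. This justifies the expansion, and shows by dominated convergence that \eqref{eq:series} tends to the same series with $A$ and $g$ in place of $K_n$ and $g_n$.

The kernel $A$ inherits the bound of Lemma~\ref{l:conv}. Hence $\E M_\alpha<\infty$, and the limiting series is the corresponding expansion of $\E\prod_\alpha\zeta_\alpha^{M_\alpha}$. Convergence of the generating functions implies convergence in distribution. \qed

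\section{Concluding remarks}

\subsubsection*{The role of symmetry}
Replacing $(a_p,r)$ with $(ta_p,r/t)$ does not change the weights in Step~1. We chose $a_k=r$ because the two outer factors are then $B^*$ and $B$. This makes $\Pi_N$ an orthogonal projection, so its convergence requires no estimate. For other choices the projection is oblique, and one has to control the inverse of a Toeplitz matrix.

\subsubsection*{Scope of the argument}
Like \cite{JS}, we prove convergence of finite-dimensional marginals and do not address tightness in a space of continuous functions. Our proof relies on the determinantal weights. The method of moments is longer here, but it can be applied without such structure; see \cite{Xu} for recent work on Jack processes.

\end{document}
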